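\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Contact processes on groups: survival without exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Swart \cite{Swa09} proved that an irreducible contact process which survives on a nonamenable group grows exponentially in the mean. He asked whether, on any countable group, survival implies exponential growth whenever the process without recoveries grows exponentially.

We show that the answer is no, even for nearest-neighbor rates on a Cayley graph. We construct a finitely generated group of exponential growth and asymmetric rates for which the process grows exponentially at small recovery rates, but survives with growth rate zero on a whole interval of larger ones.
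\end{abstract}

\noindent
{\it MSC 2020 subject classifications}. 60K35, 82C22, 20F69\\
{\it Key words and phrases}. contact process, exponential growth rate, amenable group, inverted orbit, permutational wreath product.

\section{Introduction and statement of results}

\subsection{Basic notions}
Let $\Lambda$ be a countable group with unit $1$. Let $a(i,j)\ge0$ satisfy $a(ki,kj)=a(i,j)$ and $|a|:=\sum_j a(1,j)<\infty$, and let $\delta\ge0$.

\begin{definition}[$(\Lambda,a,\delta)$-contact process]\rm
Place recovery marks at each site at rate $\delta$, and arrows from $i$ to $j$ at rate $a(i,j)$, according to independent Poisson processes. A \emph{path} moves forward in time, may follow arrows, and avoids recovery marks. The set $\eta_t$ consists of the sites $x$ such that there is a path from $(1,0)$ to $(x,t)$. The process \emph{survives} if, with positive probability, $\eta_t\ne\emptyset$ for all $t$.
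\end{definition}

Give an arrow from $i$ to $ie$ the label $e$. The labels along a path form its \emph{word}. A path from $(1,0)$ ends at the \emph{value} of its word, that is, at the product of the letters.

The function $m_t:=\mathbf E|\eta_t|$ is submultiplicative, so the \emph{exponential growth rate}
$$r(\delta):=\lim_{t\to\infty}t^{-1}\log m_t$$
exists. With $A:=\{e:a(1,e)>0\}$, we call the rates \emph{irreducible} if, as in \cite{Swa09},
\begin{equation}\label{irr}
\bigcup_{m,n\ge0}A^{-n}A^m=\Lambda=\bigcup_{m,n\ge0}A^nA^{-m}.
\end{equation}

\subsection{Survival vs.\ exponential growth}
The following is known.

\begin{proposition}[\cite{Swa09}, Theorem 1.2]\label{swart}
The function $r$ is nonincreasing and $1$-Lipschitz. Survival implies $r(\delta)\ge0$, and $r(\delta)>0$ implies survival. If $\Lambda$ is nonamenable and the rates are irreducible, then survival implies $r(\delta)>0$.
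\end{proposition}

For finite range rates on $\Z^d$, survival does not imply $r(\delta)>0$. There is too little room, and already $r(0)=0$. The sixth open problem in \cite[Section 1.5]{Swa09} asks whether this is the only obstruction.

\begin{prob}[Swart]\label{problem}
If the $(\Lambda,a,\delta)$-contact process survives and $r(0)>0$, must $r(\delta)>0$?
\end{prob}

\subsection{Motivation}
The available evidence suggests a positive answer. Proposition \ref{swart} gives one for irreducible rates on nonamenable groups, extending earlier results for trees (see \cite{Lig99}). The introduction of \cite{Swa09} regards it as plausible for amenable groups of exponential growth too. The analogous statement for percolation is true: Hutchcroft \cite[Theorems 1.5 and 1.6]{Hut22} proved that supercritical infinite clusters grow exponentially on every quasi-transitive graph of exponential growth. On the subcritical side, $r$ is negative on every group \cite{Swa18}. Campailla and Swart \cite{CS26} recently extended this sharpness result, and the implication from $r>0$ to survival, to a general class of additive systems.

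Our counterexample rests on drift. Without recoveries, a path can wait as long as it likes for the next arrow. With a large recovery rate, it has to keep using the one generator that has a large infection rate. We build a group whose exponential growth is visible only to words that avoid this generator for long stretches.

Two tools come from Bartholdi and Erschler. One is the sublinear growth of inverted orbits of the Grigorchuk group \cite{BE12}. The other is their way of packing infinitely many generators into one, by placing them at sparse points of an orbit \cite{BE14}. The main new ingredient is Lemma \ref{key}.

\subsection{Main results}
In Sections \ref{Ex} and \ref{Tw} we construct a group $\Lambda$ generated by a set $\Sigma$ of five involutions and an element $D$ of infinite order. For $\lambda>0$ we use the rates
\begin{equation}\label{rates}
a(i,iD)=\lambda,\qquad a(i,ie)=1\quad(e\in\Sigma),\qquad a(i,j)=0\ \text{ otherwise}.
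\end{equation}

\begin{theorem}[Survival without exponential growth]\label{main}
There are constants $r_0,c>0$ such that, for every $\lambda>0$,
\begin{itemize}
\item[(i)] $r(\delta)\ge r_0-\delta$ for all $\delta\ge0$;
\item[(ii)] $r(\delta)\le0$ for all $\delta>25$;
\item[(iii)] the process survives for all $\delta<c\lambda$.
\end{itemize}
In particular, if $25<\delta<c\lambda$, then the process survives, $r(0)>0$ and $r(\delta)=0$. The answer to Problem \ref{problem} is therefore negative.
\end{theorem}

The rates (\ref{rates}) are irreducible, and $\Lambda$ is amenable (see the Appendix).

Theorem \ref{main} will follow from a statement about words in the alphabet $\Sigma\cup\{D\}$. An \emph{$\ell$-flat stretch} of a word is a maximal $D$-free subword of length at least $\ell$. Subwords always consist of consecutive letters.

\begin{theorem}[Growth requires flat stretches]\label{count}
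\
\begin{itemize}
\item[(i)] The subgroup generated by $\Sigma$ has exponential growth.
\item[(ii)] There are integers $\ell_n,T_n\to\infty$ with the following property. The words of length at most $T_n$ whose $\ell_n$-flat stretches have total length at most $\Phi$ take at most $5^{\Phi}e^{o(T_n)}$ distinct values, uniformly in $\Phi\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]\rm
Problem \ref{problem} is posed for arbitrary, possibly asymmetric, rates, and our proof uses asymmetry in an essential way. We do not decide the question for symmetric rates, nor for particular groups such as the lamplighter group.\hfill$\diamond$
\end{remark}

\subsection{Outline}
Section \ref{Ex} describes the group in terms of certain parameters. Section \ref{Tw} proves the combinatorial lemma and fixes these parameters. The theorems are proved in Section \ref{Pr}. The Appendix contains background material.

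\section{The example}\label{Ex}

\subsection{Tokens}
Let $G$ be the first Grigorchuk group, generated by the involutions $g_0,g_1,g_2,g_3$. It acts transitively on $\N=\{0,1,2,\dots\}$, and each generator moves each point by at most one.

We consider words whose letters are permutations of $\N\times Z$, for some set $Z$. A letter is either some $g_i$, acting on the first coordinate, or a \emph{fibre letter} $(y,z)\mapsto(y,\varphi(y)z)$, where each $\varphi(y)$ is a permutation of $Z$. The value of $e_1\cdots e_j$ is $e_1\circ\cdots\circ e_j$. Its \emph{$G$-part} is the product of those letters that are among the $g_i$.

Put a \emph{token} on each point of $\N$, name it after its initial position, and read the word from left to right. After a prefix with $G$-part $g$, token $y$ sits at $g^{-1}y$. When a fibre letter $\varphi$ is read, the token sitting at $y'$ \emph{receives} $\varphi(y')$. The \emph{content} $c_y$ of token $y$ is the product, from left to right, of what it has received. A word with $G$-part $g$ maps $(g^{-1}y,z)$ to $(y,c_yz)$. Hence the $G$-part and the contents determine the value, and the value determines the contents.

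Put $x_k:=2^{k+1}-1$. There are constants $C_0\ge1$ and $0<\gamma<1$ such that the following hold (see the Appendix).
\begin{itemize}
\item[\textsf{(G.1)}] $G$ has subexponential growth.
\item[\textsf{(G.2)}] During a word of length $j\ge1$, at most $C_0j^\gamma$ tokens visit $0$.
\item[\textsf{(G.3)}] Let $k$ be a positive multiple of $3$. During a word of length $1\le j\le2^{k-1}$, at most $C_0j^\gamma$ tokens visit $x_k$. Their trajectories, measured from $x_k$, are the same for all such $k$.
\end{itemize}

\subsection{Registers}
\begin{definition}[Register]\rm
A \emph{register} is a set $Y$ with a base point $o$, permutations $s_1,\dots,s_8$ with $s_i^2=1$, and a permutation $\pi$ that fixes $o$. A word $e_1\cdots e_j$ in these nine letters \emph{visits} the points $e_1\cdots e_i(o)$, $0\le i\le j$. It \emph{marks} those of them for which $e_{i+1}=\pi$.
\end{definition}

The set of visited points is the inverted orbit of \cite{BE12}.

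Suppose that finite registers $(Y_n,o_n,s_{n,i},\pi_n)$, $n\ge1$, are given. Let $X_0:=\{0,1\}$ and $X_n:=X_{n-1}\times Y_n$. Identify $X_{n-1}$ with $X_{n-1}\times\{o_n\}$, and put $X:=\bigcup_nX_n$. Permutations of $X_n$ are extended to $X$ by the identity. The sets $X_{n-1}\times\{y\}$, $y\in Y_n$, are called \emph{blocks}.

Let $K_0:=\{1,f\}$, where $f$ interchanges $0$ and $1$. Let $K_n$ be the finite group of all permutations
\begin{equation}\label{wreath}
(x,y)\mapsto(k_{\sigma y}x,\sigma y),\qquad\sigma\in\mathrm{Sym}(Y_n),\quad k_y\in K_{n-1},
\end{equation}
of $X_n$. It contains $K_{n-1}$, acting on the block $o_n$. It also contains $\mathrm{Sym}(Y_n)$, and so the $s_{n,i}$ and $\pi_n$. We will use two observations.
\begin{itemize}
\item If $k\in K_{n-1}$ and $\sigma\in\mathrm{Sym}(Y_n)$, then $\sigma k\sigma^{-1}$ acts as $k$ on the block $\sigma(o_n)$, and trivially elsewhere.
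\item The support of $\pi_n$ lies in $X_n\setminus X_{n-1}$. So $\pi_n$ commutes with $K_{n-1}$, and the infinite products $\pi_n\pi_{n+1}\cdots$ are well defined.
\end{itemize}

\subsection{The group}
Suppose also that a rapidly increasing sequence $k_n$ of multiples of $3$ is given. The ten \emph{stations} of order $n$ are the points
$$u_n:=x_{k_n},\qquad v_n:=x_{k_n+3},\qquad w_{n,i}:=x_{k_n+3+3i}\quad(1\le i\le8).$$
Put $\ell_n:=2^{k_n-1}$ and $R_n:=w_{n,8}$. Then $u_n=4\ell_n-1$ and $v_n=32\ell_n-1$, and these ten stations are more than $\ell_n$ apart.

Define two fibre letters on $\N\times X$ by
$$F(0):=f,\qquad F(w_{n,i}):=s_{n,i},\qquad F(y):=1\ \text{ otherwise},$$
$$D(y):=\prod_{n:\ y\le v_n}\pi_n .$$
Let $\Sigma:=\{g_0,g_1,g_2,g_3,F\}$, and let $\Lambda$ be the group generated by $\Sigma$ and $D$.

\section{Inverted orbits with a twist}\label{Tw}

\subsection{The main lemma}
We need a register in which words can visit new points at a fixed rate, but can mark new points only at a very small rate.

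\begin{lemma}\label{key}
For every $\ve\in(0,1)$ and every $T_0$, there are an integer $T\ge T_0$ and a countable register such that:
\begin{itemize}
\item[(a)] for arbitrarily large $M$, some word in $s_1,\dots,s_8$ of length at most $10M$ visits at least $M$ points;
\item[(b)] every word of length $j\le T$ marks at most $\ve j+T^{(1-\gamma)/2}$ points;
\item[(c)] all orbits of $\pi$ are finite, and one of them has more than $1/\ve$ points.
\end{itemize}
\end{lemma}

The idea is that each token carries many parallel tapes, and that all of them are moved by one step when the token travels to a distant point. The letter $\pi$ scrambles the directions in which the tapes move. If it is used often, most tapes go back and forth over the same cells.

\medskip\noindent{\bf Proof.}
Put $p:=\lceil20/\ve\rceil$ and $B:=\lceil5/(1-\gamma)^2\rceil$. The construction depends on an integer $x$, which will be taken large.

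\smallskip\noindent\emph{Step 1: trips.}
A \emph{trip} is a time interval in which a token goes from $0$ to $x$ without visiting either point in between. Let $\rho$ be the supremum, over nonempty words in the $g_i$, of the total number of trips divided by the length. Clearly $\rho>0$.

A word containing a trip has length $j\ge x$, so it can be cut into at most $2j/x$ subwords of length at most $x$. Trips that start in the same subword belong to different tokens, all of which visit $0$. By (G.2), $\rho\le2C_0x^{\gamma-1}$. Thus $\rho\to0$ as $x\to\infty$.

\smallskip\noindent\emph{Step 2: signs.}
For a prime $Q$, let $\Omega$ be the disjoint union of a point $*$ and the sets $\Z/q\Z$, where $q\le Q$ runs over the odd primes. Take the largest $Q$ for which $|\Omega|\le1/\rho$. Then $Q\to\infty$ with $x$. By Bertrand's postulate and Chebyshev's estimate,
\begin{equation}\label{omega}
|\Omega|\le1/\rho\le3|\Omega|,\qquad c_1Q^2/\log Q\le|\Omega|\le Q^2,
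\end{equation}
with an absolute constant $c_1>0$. Put $T:=Q^B$.

Let $\vartheta$ fix $*$ and add $1$ in each $\Z/q\Z$. Let $\chi:\Omega\to\{\pm1\}$ be the Legendre symbol on the nonzero residues, and $1$ elsewhere. If $q\nmid h$, then $\sum_{b\bmod q}\big(\frac bq\big)\big(\frac{b+h}q\big)=-1$. Hence $\Z/q\Z$ contributes at most $3$ in absolute value to $\sum_\omega\chi(\omega)\chi(\vartheta^h\omega)$. An integer $h$ with $0<|h|\le T$ has at most $\log_2T$ prime divisors. So for such $h$,
\begin{equation}\label{corr}
\frac1{|\Omega|}\Big|\sum_{\omega\in\Omega}\chi(\omega)\chi(\vartheta^h\omega)\Big|\le\zeta:=\frac{1+3Q+Q\log_2T}{|\Omega|}.
\end{equation}
By (\ref{omega}), $\zeta\to0$ as $x\to\infty$.

\smallskip\noindent\emph{Step 3: the register.}
Let $Y:=\N\times(\Omega\times\Z)$ and $o:=(0,*,0)$. Call $W:=\Omega\times\{0\}$ the \emph{window}. The eight involutions are $g_0,\dots,g_3$ and four fibre letters $z',z'',\alpha,\beta$. The permutation $\pi$ is also a fibre letter. Each of these five fibre letters acts on a single fibre:
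\begin{itemize}
\item over $0$, the letters $z',z''$ are involutions supported on $W$ such that $z'z''$ permutes $W$ cyclically (take two reflections of a regular $|\Omega|$-gon);
\item over $0$, $\alpha(\omega,\xi):=(\omega,-\xi)$ and $\pi(\omega,\xi):=(\vartheta\omega,\xi)$;
\item over $x$, $\beta(\omega,\xi):=(\omega,\chi(\omega)-\xi)$.
\end{itemize}
Property (c) holds once $Q>1/\ve$. The point visited at a given time is $(y,c_y(*,0))$, where $y$ is the token then sitting at $0$ and $c_y$ is its current content.

\smallskip\noindent\emph{Step 4: proof of (a).}
By (\ref{omega}), some word in the $g_i$ has $\nu\ge1$ trips and length at most $2\nu/\rho\le6|\Omega|\nu$. Repeat it $N$ times, and consider the $N\nu$ trips that lie within the individual copies. Insert $(z'z'')^{|\Omega|}\alpha$ at the start of each of these trips, and $\beta$ at its end. The resulting word has length at most $10|\Omega|N\nu$.

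A token that has completed $k$ of these trips has content $(\alpha\beta)^k$. At the start of its next trip, the word visits all points of
$$(\alpha\beta)^k(W)=\{(\omega,-k\chi(\omega)):\omega\in\Omega\}$$
in the fibre of that token. These sets are disjoint for different $k$. So (a) holds with $M=|\Omega|N\nu$.

\smallskip\noindent\emph{Step 5: one token.}
Fix a word of length $1\le j\le T$ and a token that visits $0$. Consider the letters that the token receives between its first and last visits to $0$. Between two successive visits it receives only $\beta$'s, which we cancel in pairs. Let $J$ be the number of $\beta$'s that remain. Each of them requires a trip, so the sum of $J$ over all tokens is at most $\rho j$. We claim that the fibre of the token contains at most
\begin{equation}\label{onetoken}
|\Omega|\big(J(5/p+\sqrt\zeta)+3p^{3p}\big)
\end{equation}
marked points.

A \emph{burst} is a maximal group of $\beta$'s with no $\pi$ between them, and its size is the number of these $\beta$'s. The $p$ intervals $(p^{3i},p^{3i+3}]$, $0\le i<p$, are disjoint. So for one of them, say $(\kappa,p^3\kappa]$, the bursts whose size lies in it contain at most $J/p$ letters $\beta$ in total. Call these bursts \emph{medium}, the smaller ones \emph{short}, and the larger ones \emph{long}. Put $L:=p^2\kappa\le p^{3p}$.

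There are at most $J/(pL)$ long bursts. Remove each of them, from its first $\beta$ to its last. What remains is at most $J/(pL)+1$ subwords, which we call \emph{runs}. Every $\pi$ lies in a run.

Consider one run. The points marked during it are images, under one fixed permutation, of points $e(*,0)$, where $e$ is a prefix of the run. Let $\bar e$ be $e$ with the letters $z',z''$ deleted, and let $V:=\bigcup_e\bar e(W)$. We can write $e$ as a product of conjugates $\bar e_1z\bar e_1^{-1}$, followed by $\bar e$. Here $z\in\{z',z''\}$ and $e_1$ is a prefix. Each conjugate is supported in $V$, so $e(*,0)\in V$. Hence the run marks at most $|V|$ points.

Let $h_i$ be the number of $\pi$'s that precede the $i$th $\beta$ in the run. The letter $\pi$ commutes with $\alpha$ and preserves $W$. So if $e$ contains $k$ letters $\beta$, then
$$\bar e(W)=\{(\omega,S_k(\omega)):\omega\in\Omega\},\qquad S_k(\omega):=\sum_{i\le k}\sigma_i\,\chi(\vartheta^{-h_i}\omega).$$
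The sign $\sigma_i=\pm1$ is given by the parity of the number of $\alpha$'s and $\beta$'s before the $i$th $\beta$ in the run, and does not depend on $\omega$. Therefore $|V|$ is the sum over $\omega$ of the number of values taken by the walk $S_k(\omega)$.

Divide the steps of this walk into \emph{chunks} of $L$ consecutive steps, leaving fewer than $L$ over. Let $\Delta(\omega)$ denote the increment over a chunk. The walk then takes at most $\sum_{\rm chunks}|\Delta(\omega)|+3L$ values.

Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ comes from short bursts and $\Delta''$ from medium ones. The sum of $|\Delta''(\omega)|$ over all chunks of all runs is at most $J/p$. Next, $h_i=h_{i'}$ only if the two $\beta$'s belong to the same burst. Expanding the square and using (\ref{corr}), we get
$$\frac1{|\Omega|}\sum_\omega\Delta'(\omega)^2\le L\kappa+L^2\zeta,
\qquad\text{so}\qquad
\frac1{|\Omega|}\sum_\omega|\Delta'(\omega)|\le L\Big(\frac1p+\sqrt\zeta\Big).$$
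There are at most $J/L$ chunks altogether. Consequently
$$\frac1{|\Omega|}\sum_{\rm runs}|V|\le\frac Jp+J\Big(\frac1p+\sqrt\zeta\Big)+3L\Big(\frac J{pL}+1\Big),$$
which proves (\ref{onetoken}).

\smallskip\noindent\emph{Step 6: proof of (b).}
Sum (\ref{onetoken}) over the at most $C_0j^\gamma$ tokens that visit $0$, and use (\ref{omega}). The number of marked points is at most
$$(5/p+\sqrt\zeta)j+Hj^\gamma,\qquad H:=3C_0p^{3p}Q^2.$$
For large $x$ the first term is at most $\ve j/2$. The second is at most
$$\ve j/2+H(2H/\ve)^{\gamma/(1-\gamma)}=\ve j/2+O(Q^{2/(1-\gamma)}).$$
Since $T^{(1-\gamma)/2}\ge Q^{5/(2(1-\gamma))}$, both (b) and $T\ge T_0$ hold for large $x$.\qed

\subsection{Choice of the parameters}
Start with $k_1:=3$. Suppose that $k_n$ and $K_{n-1}$ have been defined. We make the following choices, in this order.
\begin{itemize}
\item[\textsf{(P.1)}] Put $\ve_n:=(n\ell_n\log|K_{n-1}|)^{-1}$. Apply Lemma \ref{key} with $\ve=\ve_n$ to get a register and an integer $T_n$ with $T_n^{(1-\gamma)/2}\ge R_n^2/\ve_n$.
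\item[\textsf{(P.2)}] Choose a multiple $k_{n+1}$ of $3$ such that $\ell_{n+1}>R_n+2T_n$.
\item[\textsf{(P.3)}] Choose $M_n\ge2^nR_{n+1}$ and a word $U_n$ as in Lemma \ref{key}(a), with $M=M_n$.
\item[\textsf{(P.4)}] Let $Y_n$ be a finite $\pi$-invariant subset of the register that contains an orbit of more than $1/\ve_n$ points, as well as the image of $o$ under every word of length at most $\max(T_n,10M_n)$. Let $o_n:=o$, and let $\pi_n$ be the restriction of $\pi$. For $y\in Y_n$, put $s_{n,i}y:=s_iy$ if $s_iy\in Y_n$, and $s_{n,i}y:=y$ otherwise.
\end{itemize}
A word of length at most $\max(T_n,10M_n)$ visits and marks the same points in $Y_n$ as in the original register. Since $\ve_n\to0$, the permutation $D(0)$ has arbitrarily long cycles. So $D$ has infinite order. This completes the definition of $\Lambda$.

\section{Proofs}\label{Pr}

\subsection{Proof of Theorem \ref{main}}
We assume Theorem \ref{count}, which is proved in the next subsection.

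\smallskip\noindent\emph{Part (i).}
By Theorem \ref{count}(i), there is a $b>0$ such that, for every $j$, at least $e^{bj}$ sites are values of words in $\Sigma$ of length at most $j$. Let $\delta=0$. The infection time of such a site is at most a sum of $j$ standard exponential variables, so it is at most $2j$ with probability at least $1/2$. Hence $m_{2j}\ge e^{bj}/2$, and $r(0)\ge r_0:=b/2$. Now use the Lipschitz property in Proposition \ref{swart}.

\smallskip\noindent\emph{Part (ii).}
The plan is to show that paths with many letters in flat stretches are rare, and that the other paths have few possible endpoints. Both bounds involve $r$ itself, and together they force $r\le0$.

Let $\delta>25$, and suppose that $r:=r(\delta)>0$. Choose $\theta$ with $5<e^\theta<\delta/5$. Then choose $r'>r$ such that
\begin{equation}\label{gap}
r'(\log5)/\theta<r,
\end{equation}
and $C$ such that $m_t\le Ce^{r't}$ for all $t\ge0$. Put
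$$\tau:=T_n/(3|a|),\qquad\Phi:=r'\tau/\theta.$$
We divide the paths from $(1,0)$ up to time $\tau$ into three classes.

First consider the paths whose word has more than $T_n$ letters. Their expected number is at most
$$\sum_{j>T_n}\frac{(|a|\tau)^j}{j!}\le e^{-T_n}e^{e|a|\tau}\le1.$$

Next consider the paths whose $\ell_n$-flat stretches have total length more than $\Phi$. Fix nonempty words $B_1,\dots,B_k$ in $\Sigma$. We claim that the expected number of sites reached at time $\tau$ by a path with a word of the form $W_0B_1W_1\cdots B_kW_k$, the $W_i$ being arbitrary, is at most
\begin{equation}\label{first}
C^{k+1}e^{r'\tau}\,\frac{\tau^k}{k!}\prod_{i=1}^k\delta^{1-|B_i|}.
\end{equation}
To see this, take a union bound over the arrows that spell $B_1,\dots,B_k$. The Mecke formula turns this sum into an integral over the times of these arrows, and disjoint time intervals are independent. Each of the $k+1$ intervals corresponding to the $W_i$ contributes a factor $m_s$, where $s$ is its duration. These factors have product at most $C^{k+1}e^{r'\tau}$. Every letter of $B_i$ other than the first contributes at most $\int_0^\infty e^{-\delta s}\,\mathrm ds=1/\delta$. The times of the $k$ first letters are ordered in $[0,\tau]$, which gives $\tau^k/k!$.

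Now sum (\ref{first}) over all $k$ and all words with $|B_i|\ge\ell_n$ and $\sum_i|B_i|>\Phi$. Inserting the factor $e^{\theta(\sum_i|B_i|-\Phi)}\ge1$, we see that the expected number of endpoints of paths in the second class is at most
$$Ce^{r'\tau-\theta\Phi}\exp\Big(C\delta\tau\sum_{j\ge\ell_n}(5e^\theta/\delta)^j\Big)=e^{o(\tau)}.$$
Here we used $5e^\theta<\delta$ and $\ell_n\to\infty$.

By Theorem \ref{count}(ii), the remaining paths have at most $5^\Phi e^{o(\tau)}$ possible endpoints. Altogether $m_\tau\le5^\Phi e^{o(\tau)}$. Letting $n\to\infty$ gives $r\le r'(\log5)/\theta$, which contradicts (\ref{gap}).

\smallskip\noindent\emph{Part (iii).}
Keep only the arrows labelled $D$. Since $D$ has infinite order, what remains is the one-sided contact process on $\Z$. It survives when $\delta/\lambda$ is smaller than an absolute constant (see the Appendix).

The last assertion of the theorem follows because survival implies $r(\delta)\ge0$.\qed

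\subsection{Proof of Theorem \ref{count}}

\noindent\emph{Part (i).}
We follow token $0$ only. The letter $F$ gives it $f$. To give it $s_{n,i}$, move it to $w_{n,i}$ by a word in $g_0,\dots,g_3$ of length $w_{n,i}$, apply $F$, and retrace the word. This takes at most $2R_n+1$ letters and returns the token to $0$.

Let $b_0:=1$ and $b_n:=M_nb_{n-1}$. We construct $2^{b_n}$ words in $\Sigma$ with trivial $G$-part, which give token $0$ distinct contents in $K_n$. Let $L_n$ denote their maximal length. For $n=0$, take the empty word and $F$.

For $n\ge1$, realize the word $U_n$ letter by letter, as above. Select $M_n$ times at which $U_n$ visits distinct points, and insert at each of them an arbitrary word of stage $n-1$. The inserted words act on distinct blocks, so they can be recovered from the content of token $0$. This gives $2^{b_n}$ distinct contents, and
$$\frac{L_n}{b_n}\le\frac{L_{n-1}}{b_{n-1}}+\frac{10(2R_n+1)}{b_{n-1}}.$$
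By (P.3), $b_{n-1}\ge2^{n-1}R_n$ for $n\ge2$. So $L_n/b_n$ is bounded, while $b_n\to\infty$. As the volume of balls is submultiplicative, this proves (i).

\medskip\noindent\emph{Part (ii).}
We drop the index $n$ from $T,\ell,R,\ve,u,v,s_i,\pi$. Asymptotic notation refers to $n\to\infty$, and is uniform in the word and in $\Phi$. Note that $T\ge R$ by (P.1).

Take a word as in the theorem. We record, in turn,
\begin{itemize}
\item[(\textsf a)] its flat stretches;
\item[(\textsf b)] what happens to the tokens that stay far from $0$;
\item[(\textsf c)] for every other token, the letters $s_i$ and $\pi$ that it receives.
\end{itemize}
We show that there are at most $5^\Phi e^{o(T)}$ possible records. We then use Lemma \ref{key}(b) to show that each record is compatible with at most $e^{o(T)}$ values.

\smallskip\noindent\emph{Step 1: flat stretches.}
Record the length of the word, the number $d$ of letters $D$, and the positions and letters of the $\ell$-flat stretches. There are at most $T/\ell$ stretches and $\ell\to\infty$, so there are at most $5^\Phi e^{o(T)}$ possibilities.

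Record also the $G$-parts of the at most $T/\ell+1$ complementary subwords. By (G.1), for every $\iota>0$ there is an $A_\iota\ge1$ such that words of length $j$ have at most $A_\iota e^{\iota j}$ different $G$-parts. This gives at most $A_\iota^{T/\ell+1}e^{\iota T}$ possibilities. As $\iota$ is arbitrary, their number is $e^{o(T)}$.

We now know the $G$-part of the whole word, and the position of every token at every time within a flat stretch.

\smallskip\noindent\emph{Step 2: far tokens.}
Call a token \emph{near} if it is in $[0,R]$ at some time, and \emph{far} otherwise. By (P.2), a far token $y$ visits at most one station of order $n'>n$. There are three cases.
\begin{itemize}
\item It visits none. Then its content is $D(y)^d$.
\item It visits $w_{n',i}$. Then its content is $s_{n',i}^{\,d'}D(y)^d$, where $d'$ is the number of letters $F$ read while it sits there.
\item It visits $v_{n'}$. Then its content is $\pi_{n'}^{d''}(\pi_{n'+1}\pi_{n'+2}\cdots)^d$, where $d''$ is the number of letters $D$ read while its position is at most $v_{n'}$.
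\end{itemize}
Since $T\le\ell_{n+1}$, (G.3) applies to all of these stations. At most $C_0T^\gamma$ tokens visit each station, and their trajectories relative to it are the same for all stations. So one list suffices for all stations. It gives, for each visiting token, the relative initial position and the two numbers $d',d''$. There are $\exp O(T^\gamma\log T)=e^{o(T)}$ such lists.

\smallskip\noindent\emph{Step 3: near tokens.}
Let $N_0$ be the number of near tokens. At every time, and for every $y\le R$, insert into the word a subword of length $2y$ that moves the token at $y$ to $0$ and back. The new word has length at most $9R^2T$, and every near token now visits $0$. By (G.2) and (P.1),
\begin{equation}\label{near}
N_0=O(R^2T^\gamma),\qquad\text{so}\qquad N_0\,T^{(1-\gamma)/2}=O(\ve T).
\end{equation}
In particular $N_0=O(T/\ell)$, and there are $e^{o(T)}$ possibilities for the set of near tokens. We record this set and return to the original word.

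By (P.2), a near token stays below $u_{n+1}$. Each letter $D$ therefore gives it the factor $\pi_{n+1}\pi_{n+2}\cdots$, which commutes with $K_n$. We set these factors aside. Apart from them, the token receives
\begin{itemize}
\item $s_i$, when $F$ is read while it sits at $w_{n,i}$;
\item $\pi$, when $D$ is read while it is in $[0,v]$;
\item elements of $K_{n-1}$, and these only while it is in $[0,u)$.
\end{itemize}

A \emph{dive} of the token is a maximal time interval that it spends in $[0,v)$, provided that it visits $[0,u]$ during this interval. In a dive the token receives a product $k\pi^h$, where $k\in K_{n-1}$ and $h$ is the number of letters $D$ read. Call the dive \emph{incomplete} if it contains the initial or the final time of the word. Any other dive is called \emph{twisted} if $h\ge1$, and \emph{flat} if $h=0$.

A flat dive, together with the steps from and to $v$, has length more than $\ell$ and contains no $D$. So it lies in an $\ell$-flat stretch. The data of Step 1 therefore determine the ordered list of flat dives of every token, and their elements $k$.

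A \emph{transit} is an arrival of a token at a station of order $n$ which is either its first arrival at such a station, or is at a different one from the last it visited. To count transits, cut the word into at most $\lceil T/\ell\rceil$ subwords of length at most $\ell$. By (G.3), at most $C_0\ell^\gamma$ tokens visit a given station during a given subword. The stations are more than $\ell$ apart, so each of these tokens leaves it for another station at most once in that subword. The total number of transits is thus at most
$$N_0+10C_0\ell^\gamma\lceil T/\ell\rceil=O(T\ell^{\gamma-1}).$$

Cut the history of each near token at the endpoints of its dives, and at its transits outside dives. Every dive that does not contain the initial time contains a transit. So the total number of pieces, over all near tokens, is at most some integer $N$ of order $T\ell^{\gamma-1}$. In a piece that is not a dive, the token receives only a power of a single one of $s_1,\dots,s_8,\pi$.

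Record, for each near token, the types of its pieces in order (which letter is received, or which kind of dive it is), and the exponents. Exponents of the $s_i$ are taken modulo $2$. Each $D$ gives $\pi$ to exactly $v+1=32\ell$ tokens, so the exponents of $\pi$ add up to at most $32\ell T$. The number of possible records is at most
$$e^{O(N)}\binom{32\ell T+N}{N}=\exp O\big(T\ell^{\gamma-1}\log\ell\big)=e^{o(T)}.$$

\smallskip\noindent\emph{Step 4: values compatible with a record.}
Fix all of the data recorded so far. For a near token $y$, delete the elements of $K_{n-1}$ from the product that it receives. What is left is a known word $E_y$ in the letters $s_i,\pi$. Each $E_y$ has length at most $T$, and the lengths add up to at most $(32\ell+8)T$.

Write the $K_n$-part of the content of $y$ in the form (\ref{wreath}). The permutation $\sigma$ is the value of $E_y$. A dive that follows a prefix $e$ of $E_y$ affects only the component on the block $e(o_n)$. The contributions of flat dives are known. For a twisted dive, $e$ is followed by $\pi$, so the block $e(o_n)$ is marked by $E_y$. Hence all components are known, except on the marked blocks and on at most two further blocks that come from incomplete dives.

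By Lemma \ref{key}(b), (P.4) and (\ref{near}), the total number of unknown components is at most
$$\ve(32\ell+8)T+N_0\big(T^{(1-\gamma)/2}+2\big)=O(\ve\ell T).$$
Each of them takes at most $|K_{n-1}|$ values. By the definition of $\ve=\ve_n$, the number of values compatible with the record is at most
$$\exp O\big(\ve\ell T\log|K_{n-1}|\big)=\exp O(T/n)=e^{o(T)}.$$
Together with Steps 1--3, this proves (ii).\qed

\section{Appendix}

\subsection{The Grigorchuk group}
The group $G$ acts on infinite binary sequences. The generator $g_0$ changes the first digit. For $i=1,2,3$, the generator $g_i$ fixes $1^\infty$. In any other sequence it changes the digit after the first $0$, unless the number of leading $1$'s is congruent to $i$ modulo $3$, in which case it does nothing. The Schreier graph of the orbit of $1^\infty$ is a ray, and we identify its vertices with $\N$ by their distance from $1^\infty$.

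Property (G.1) is Grigorchuk's theorem \cite{Gri84}. The tokens that visit $0$ form the inverted orbit of $1^\infty$. So (G.2) is the bound on inverted orbit growth in \cite[Proposition 4.4]{BE12}.

To check (G.3), note that, by induction on $k$, the sequences $\mathbf b1^\infty$ with $\mathbf b\in\{0,1\}^k$ are the points $0,\dots,2^k-1$. If $\mathbf b1^\infty$ is the point $i$, then $\mathbf b01^\infty$ is the point $x_k-i$, and $\mathbf b001^\infty$ is the point $x_k+1+i$. On these two copies of $\{0,\dots,2^k-1\}$, the generators act as they do on the original, except at $i=0$ and $i=2^k-1$. When $3\mid k$, the two copies of $0$ are interchanged by $g_1$ and $g_2$, and fixed by $g_3$.

A token that visits $x_k$ during a word of length $j\le2^{k-1}$ never reaches $i=2^k-1$. So its trajectory, measured from $x_k$, does not depend on $k$. Folding the two copies together maps such tokens, at most two-to-one, to tokens that visit $0$. After doubling $C_0$, we obtain (G.3) from (G.2).

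\subsection{The one-sided contact process}
Let $\delta>0$ and $h:=(\lambda\delta)^{-1/2}$. Call $(i,j)\in\N^2$ open if, during $[jh,(j+1)h)$, there is an arrow from $D^i$ to $D^{i+1}$ and no recovery mark at either site. If $(i,j)$ is open and $D^i$ is infected at time $jh$, then $D^i$ and $D^{i+1}$ are both infected at time $(j+1)h$.

This is a $1$-dependent oriented percolation. Its density $e^{-2\delta h}(1-e^{-\lambda h})$ tends to $1$ as $\delta/\lambda\to0$. So it percolates when $\delta/\lambda$ is small enough (see \cite{Lig99}), and then the contact process survives.

\subsection{Irreducibility and amenability}
Let $\mathcal M$ be the monoid generated by $D$ and the elements $De$, $e\in\Sigma$. Words in these generators have no $\ell_n$-flat stretches. By Theorem \ref{count}(ii) and submultiplicativity, $\mathcal M$ has subexponential growth.

If $y\mathcal M\cap z\mathcal M=\emptyset$ for some $y,z\in\mathcal M$, then $y$ and $z$ generate a free semigroup, which is impossible. Hence $\mathcal M^{-1}\mathcal M\subset\mathcal M\mathcal M^{-1}$, and so $\mathcal M\mathcal M^{-1}$ is a group. It contains $D$ and $\Sigma$, so it equals $\Lambda$. In the same way, $\mathcal M^{-1}\mathcal M=\Lambda$. This proves (\ref{irr}).

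Theorem \ref{main} and the last part of Proposition \ref{swart} now show that $\Lambda$ is amenable.

\end{document}
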